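\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathfrak C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\NP}{\mathcal N}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\perf}{\mathrm{perf}}

\begin{document}
\begin{center}\textbf{\Large Higher Purity and Strong Purity for $F$-crystals}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Fix a prime $p$ and an integer $n\ge1$. For a perfect $\F_p$-algebra $A$, let $W(A)$ be its ring of Witt vectors and $B(A)=W(A)[1/p]$. Let $\sigma$ be the Frobenius and $\tau=\sigma^n$. An element $x\in B(A)$ has a unique expansion $\sum_{i\gg-\infty}[x_i]p^i$. We call the $x_i$ its \emph{digits}, and write $\ord x$ for the least $i$ with $x_i\neq0$. For vectors and matrices we take the minimum over the entries.

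We use $F^n$-crystals in the sense of [Ka79, (2.1)]. An $F^n$-crystal $\C$ of rank $r$ over $S=\Spec R$ gives, Zariski locally, the module $M=W(R^{\perf})^r$ with an operator $F=g\tau$, where $g$ is an integral matrix invertible over $B(R^{\perf})$. Over a perfect ring every such pair is an $F^n$-crystal. By Dieudonn\'e--Manin, isocrystals over an algebraically closed field form a semisimple category which does not depend on that field. Let $\nu_s$ be the Newton polygon at $s\in S$. Its end point is locally constant, and we assume it is a fixed point $(r,d)$.

Let $\NP$ be the finite set of Newton polygons with non-negative slopes ending at $(r,d)$. We write $\mu\le\nu$ if $\nu$ lies on or above $\mu$, and in that case we put
$$\ell(\mu,\nu)=\#\{\text{lattice points on or above $\mu$ and strictly below $\nu$}\}.$$
For $I\subset\NP$ let $S_I=\{s\in S\mid\nu_s\in I\}$. Special cases are the strata $S_\nu$, the sets $S_{\ge\nu}$, and the locus $S_P$ where a given point $P$ is a break point. We will use three known results.

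\textbf{Theorem 0 (Katz, [Ka79, (1.4.3)])} {\it If an $F^n$-crystal of rank $r$ over a perfect field has least slope $\lambda$, then $(m-r+1)\lambda\le\ord F^m\le m\lambda$ for all $m\ge1$.}

\textbf{Theorem 1 (Grothendieck--Katz, [Ka79, (2.3)])} {\it Each $S_{\ge\nu}$ is closed in $S$.}

\textbf{Theorem 2 (see [FS21, Theorem I.2.1])} {\it Over a perfect, strictly henselian local ring, an $F^n$-crystal with constant Newton polygon becomes, after inverting $p$, the pullback of an isocrystal over $\overline\F_p$.}

(The reference identifies such isocrystals with torsors under a locally profinite group, and these torsors are trivial over a strictly henselian ring.)

A set $I\subset\NP$ is \emph{convex} if $\mu\le\kappa\le\nu$ and $\mu,\nu\in I$ imply $\kappa\in I$. Then $S_I$ is locally closed by Theorem 1, and we give it the reduced structure.

\textbf{Lemma 1} {\it Let $R$ be a normal Noetherian domain of characteristic $p$, let $K$ be an algebraic closure of its fraction field, and let $\bar R$ be the integral closure of $R$ in $K$. Let $\phi$ be a positive power of $\sigma$, let $G$ be an invertible matrix over $B(\bar R)$, and suppose that $\Phi=G\phi$ has non-negative slopes over $K$.

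(a) There is a $c\ge 0$ such that the matrix $G_m$ of $\Phi^m$ has $\ord G_m\ge-c$ for all $m\ge 1$.

(b) A row $\xi$ over $B(K)$ with $\xi G=\phi(\xi)$ has its entries in $B(\bar R)$. It vanishes at every point of $\Spec\bar R$ at which $0$ is not a slope of $\Phi$.}

\textbf{Proof of Lemma 1:} Part (a) can be checked over $K$, where it follows from Dieudonn\'e--Manin. For (b), scale $\xi$ so that $\ord\xi\ge0$. Let $V\supset\bar R$ be a valuation ring of $K$ of rank one. Given $N$, choose $0\ne z\in V$ such that the first $N$ digits of $[z]\xi$ lie in $V$. The same then holds for $[z]\xi\cdot p^cG_m=[z]p^c\phi^m(\xi)$. So a digit $y$ of $\xi$ of index less than $N-c$ satisfies $z\phi^m(y)\in V$ for all $m$, which forces $y\in V$. Now $N$ is arbitrary and $\bar R$ is the intersection of these $V$. Finally, at a point where $\xi\ne0$ it defines a quotient of slope $0$. $\blacksquare$

\noindent\textbf{Notions of purity:}

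Let $T\to S$ be a quasi-compact immersion, with $T$ reduced, and let $\overline T$ be the reduced closure. We write $\cd$ for cohomological dimension with respect to quasi-coherent sheaves.

For locally Noetherian $S$, one calls $T$ \textbf{weakly pure} if all components of $\overline T\setminus T$ have codimension $1$ in $\overline T$.

One calls $T$ \textbf{pure} if $T\to S$ is affine, and \textbf{strongly pure} if, Zariski locally on $\overline T$, it is the non-vanishing locus of one function.

We call $T$ \textbf{$c$-pure} if $\cd(T\cap S')\le c$ for every affine open $S'\subset S$. By Serre's criterion,
$$\text{strongly pure}\ \Rightarrow\ \text{pure}=\text{$0$-pure}\ \Rightarrow\ \text{weakly pure}.$$

\textbf{Theorem 3 (de Jong--Oort [JO00], Vasiu [Va06], Yang [Ya10])} {\it For an $F$-crystal over a reduced locally Noetherian scheme, each $S_\nu$ is weakly pure (de Jong--Oort) and even pure (Vasiu), and each $S_P$ is weakly pure (Yang).}

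\textbf{Theorem 4 (J. Li, [Li14, Theorem 5]; also [LV19, Theorem 1])} {\it For an $F^n$-crystal over a locally Noetherian scheme, each $S_P$ is pure.}

Two things limit Theorem 4. Most unions of Newton strata are not pure, and $S_P$ need not be strongly pure [NVW10, Section 7]. We determine the exact degree of purity of every convex union, and we find the number of lattice points that can be lost before strong purity fails.

Let $I$ be convex and let $\mu<\nu$ with $\mu\in I$ and $\nu\notin I$. Let $\Delta_I(\mu,\nu)$ be the simplicial complex of chains in $\{\kappa\notin I\mid\mu<\kappa<\nu\}$. With the convention $\tilde H_{-1}(\emptyset;\F_p)=\F_p$, define
$$c(I)=\max\big\{\ell(\mu,\nu)-j-2\ \big|\ \tilde H_j(\Delta_I(\mu,\nu);\F_p)\ne0\big\}.$$
The maximum is over all such $\mu,\nu$ and all $j$. If there is no such pair, $c(I)=0$.

The following two theorems are the main results.

\textbf{Theorem 5} {\it Let $I\subset\NP$ be non-empty and convex.

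(a) For every $F^n$-crystal over an arbitrary $\F_p$-scheme $S$, the subscheme $S_I$ is $c(I)$-pure in $S$.

(b) This is optimal for every $I$, $p$ and $n$. There is an $F^n$-crystal over the perfection $S$ of an affine space with $\cd(S_I)=c(I)$. If $n>d$, there is one over the affine space itself.}

For break point loci $c(I)=0$, so Theorem 5 contains Theorem 4 and removes its Noetherian hypothesis. Our proof does not use Theorem 3 or Theorem 4.

\textbf{Theorem 6} {\it Let $\C$ be an $F^n$-crystal over a normal, integral, locally Noetherian $\F_p$-scheme $S$ with generic point $\eta$, and let $s\in S$.

(a) If $\ell(\nu_\eta,\nu_s)\le1$, then every $S_P$ is strongly pure in an \'etale neighbourhood of $s$.

(b) The bound $1$ cannot be replaced by $2$, already for $p$-divisible groups of height $4$.}

Part (a) makes no assumption on Hodge polygons. The classical Hasse invariant and its $\mu$-ordinary analogues (see [He16]) give an equation at a break point lying on the relevant Hodge polygon. Here the Hodge polygon may vary and may lie far below $P$.

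\textbf{Proof of Theorem 5:} There are five steps.

\noindent\textbf{Step 1. Reduction to finite type.}

Assume that $S=\Spec R$ and $F=g\tau$. The least slope of $\wedge^aF$ at $s$ is $\nu_s(a)\in[0,d]\cap\frac1{r!}\Z$. By Theorem 0 there is an $m$, depending only on $r$ and $d$, such that this slope is determined by $\ord(\wedge^aF^m)$ at $s$, a number which is at most $md$. So $\nu_s$ depends only on $g$ modulo $p^N$, where $N=md+1$.

Let $g_0$ be $g$ with all digits of index $\ge N$ replaced by $0$. Let $R_0\subset R^{\perf}$ be generated by the digits of $g_0$, the digit of index $d$ of $\det g$, and the inverse of that digit. Then $g_0\tau$ is an $F^n$-crystal over $R_0^{\perf}$ with end point $(r,d)$. Since $R_0$ is finitely presented, its inclusion in $R^{\perf}=\varinjlim R$ factors through a term of the limit. This gives an affine morphism $S\to\Spec R_0$ which preserves Newton polygons.

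The source of an affine morphism has $\cd$ at most that of the target. So in Steps 2--4 we may assume that $R$ is of finite type over $\F_p$ and that the crystal is given over $R^{\perf}$.

\noindent\textbf{Step 2. One lattice point.}

\textbf{Claim:} {\it If $S=S_{\ge\mu}$ and $P=(a,b)$ is a break point of $\mu$ with $0<a<r$, then the open set $U=\{s\mid\nu_s(a)=b\}$ is affine.}

This is the essential case of Theorem 4. We begin with the reductions of [Va06] and [Li14], and then give a shorter argument. By Chevalley's theorem we may take $R$ to be a normal domain and $U\ne\emptyset$. Use the notation of Lemma 1 for $\Phi=p^{-b}\wedge^aF$. Its slopes are non-negative, and $0$ occurs once on $U$ and not at all off $U$.

By Dieudonn\'e--Manin there are a column $x$ and a row $\xi$ over $W(K)$ and an integer $e\ge0$ with
$$\Phi x=x,\qquad\xi G_1=\tau(\xi),\qquad\xi x=p^e.$$
The slopes on $\ker\xi$ are positive, so
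\begin{equation}\label{lim}
p^eG_m-x\,\tau^m(\xi)\longrightarrow0\quad\text{$p$-adically.}
\end{equation}
By Lemma 1, the digits of $\xi$ lie in $\bar R$ and vanish off $U$.

Let $(V,\mathfrak m)$ be a rank one valuation ring of $K$ with centre in $U$. We show that the digits of $x$ lie in $V$. If $y$ has all its digits in $\mathfrak m$, then for each $N$ the first $N$ digits of $x\,\tau^m(y)$ lie in $\mathfrak m$ once $m$ is large. If $\xi$ had all its digits in $\mathfrak m$, then by \eqref{lim} the reduction of $G_m$ modulo $\mathfrak m$ would tend to $0$, although $0$ is a slope there. So some entry of $\xi$ equals $y+p^i\epsilon$, with $y$ as above and $\epsilon\in W(V)^\times$. By \eqref{lim}, the first $N$ digits of $p^ix\,\tau^m(\epsilon)$ lie in $V$ for large $m$. Hence so do those of $p^ix$, for every $N$.

Replace $S$ by its normalization in a finite extension containing the digits of $x$ and $\xi$ of index at most $e$. By normality, these digits of $x$ lie in $\mathcal O(U)$. These digits $z_1,\dots,z_k$ of $\xi$ lie in $\mathcal O(S)$ and vanish off $U$, so each $U_{z_i}=S_{z_i}$ is affine. The $z_i$ generate the unit ideal of $\mathcal O(U)$: otherwise $\xi x=p^e$ would give $p^e=0$ in $W_{e+1}$ of a perfect field. So $U$ is affine [Ha77, Exercise II.2.17].

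\noindent\textbf{Step 3. Closed strata.}

\textbf{Claim:} {\it If $\mu\le\nu$ and $L$ is an $R$-module supported on $S_{\ge\mu}$, then $H^i_{S_{\ge\nu}}(L)=0$ for $i>\ell(\mu,\nu)$.}

We remove lattice points one at a time, as in the codimension estimates of [Vi15, Section 5]. The case $\mu=\nu$ is clear. Otherwise, since $\nu$ is a convex function, some break point $P$ of $\mu$ lies strictly below $\nu$. Let $\mu'$ be the lower convex hull of the lattice points on or above $\mu$ other than $P$. Then $\mu'\le\nu$ and $\ell(\mu',\nu)=\ell(\mu,\nu)-1$. Moreover $S_{\ge\mu}\setminus S_{\ge\mu'}$ is the affine scheme of Step 2.

By d\'evissage we may assume that $L$ is a module over $\mathcal O(S_{\ge\mu})$. Then $H^j_{S_{\ge\mu'}}(L)=0$ for $j>1$. The claim follows by induction from the spectral sequence
$$H^i_{S_{\ge\nu}}\big(H^j_{S_{\ge\mu'}}(L)\big)\Rightarrow H^{i+j}_{S_{\ge\nu}}(L).$$

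\noindent\textbf{Step 4. Arbitrary convex sets.}

The closed subsets $S_I\cap S_{\ge\mu}$, for $\mu\in I$, cover $S_I$. By d\'evissage we may therefore assume that $S=S_{\ge\mu}$ with $\mu\in I$. The set $\Sigma=\{\nu\ge\mu\mid\nu\notin I\}$ is upward closed, and $S_I$ is the complement of the closed set $Z=S_\Sigma$.

We use the Mayer--Vietoris construction that [AGZ03] applies to subspace arrangements. For an injective $R$-module $E$ put
$$C_k(E)=\bigoplus_{\nu_0<\dots<\nu_k\text{ in }\Sigma}\Gamma_{S_{\ge\nu_k}}(E),$$
with the simplicial differential. This complex resolves $\Gamma_Z(E)$. To see this, we may take $E$ to be the injective hull of the residue field of a point $s$. Then $C_\bullet(E)$ is the chain complex, with coefficients in $E$, of the poset $\{\nu\in\Sigma\mid\nu\le\nu_s\}$. This poset is empty if $s\notin Z$ and has a largest element if $s\in Z$.

Applying $C_\bullet$ to an injective resolution of a module $L$ gives a complex computing $R\Gamma_Z(L)$. Filter it by the top vertex $\nu_k$, along a linear extension of the order on $\Sigma$. The graded piece belonging to $\nu$ has $i$-th cohomology
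\begin{equation}\label{gr}
\bigoplus_j\ \tilde H_j(\Delta_I(\mu,\nu);\F_p)\otimes_{\F_p}H^{i+j+1}_{S_{\ge\nu}}(L).
\end{equation}
By Step 3 this is zero for $i>c(I)+1$. Hence $H^i(S_I,\tilde L)=H^{i+1}_Z(L)=0$ for $i>c(I)$. Every quasi-coherent sheaf on $S_I$ is the restriction of some $\tilde L$, so (a) is proved.

\noindent\textbf{Step 5. Optimality.}

Let $\Lambda=\{(a,b)\in\Z^2\mid0<a<r,\ 0\le b\le d\}$ and $X=\Spec\F_p[y_P:P\in\Lambda]$. Let $g$ be the companion matrix of
$$T^r+c_1T^{r-1}+\dots+c_{r-1}T+p^d,\qquad c_a=\sum_{b=0}^dp^b\,[y_{(a,b)}]^{p^n}.$$
Then $g\tau$ is an $F^n$-crystal over $X^{\perf}$. Its Newton polygon at a point is that of this twisted polynomial [Ke10, Chapter 14]; compare the Cayley--Hamilton method of [Oo00]. So it is the lower convex hull of $(0,0)$, $(r,d)$ and the $P$ with $y_P\ne0$. In particular $X_{\ge\nu}$ is a coordinate subspace with generic polygon $\nu$, and it has codimension $\ell(\mu,\nu)$ in $X_{\ge\mu}$.

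We may assume $c=c(I)>0$. Choose $\mu,\nu,j$ attaining the maximum. Apply Step 4 to $L=\mathcal O(X_{\ge\mu})$ and localize at the generic point of $X_{\ge\nu}$. Only the pieces with top vertex $\le\nu$ survive, so the piece belonging to $\nu$ is a quotient of the whole complex. No piece has cohomology in degree $c+2$. Therefore $H_Z^{c+1}$ surjects onto \eqref{gr} with $i=c+1$. That group is non-zero, because $i+j+1=\ell(\mu,\nu)$ is the dimension of the local ring. Thus $H^c(X_I\cap X_{\ge\mu},\mathcal O)\ne0$, and
\begin{equation}\label{model}
\cd(X_I)=c(I).
\end{equation}
The same holds over $X^{\perf}$, since a polynomial ring is a direct summand of its perfection.

Suppose finally that $n>d$. View $g$ as a matrix over the $p$-adic completion of $\Z_p[y_P]$, with the lift $\phi(y_P)=y_P^{p^n}$. A connection $\mathrm d+C$ makes $g\phi$ horizontal if and only if
$$C=g\,\phi^*(C)\,g^{-1}-\mathrm dg\cdot g^{-1}.$$
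Here $p^dg^{-1}$ is integral, while $\mathrm dg$ and the action of $\phi^*$ on forms of positive degree are divisible by $p^n$. So there is a unique solution, and it satisfies $C\equiv0\pmod p$. In particular the connection is topologically quasi-nilpotent. Its curvature $\Theta$ satisfies $\Theta=g\,\phi^*(\Theta)\,g^{-1}$, so $\Theta=0$. We obtain an $F^n$-crystal over $X$ itself. $\blacksquare$

\textbf{Proof of Theorem 6:} Steps 1--5 prove (a) and Step 6 proves (b). We use Dwork's method of iterating Frobenius to build a non-zero approximate solution of $\phi(f)=pf$. The guiding fact, familiar from [FF18, Chapter 4], is that the exact solutions depend on a single parameter. One digit of our approximate solution will be the required equation.

\noindent\textbf{Step 1. Reductions and lattice geometry.}

Put $\mu=\nu_\eta$ and $\nu=\nu_s$. We may assume that $\ell(\mu,\nu)=1$, and replace $S$ by $\Spec R$, where $R$ is the strict henselization at $s$. Only the polygons $\mu$ and $\nu$ occur. So it suffices to show that $Z=S_\nu$ is the zero set of one element of $R$; such an element spreads out to an \'etale neighbourhood.

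Take $K$ and $\bar R$ as in Lemma 1. Let $\bar Z\subset\Spec\bar R$ be the reduced preimage of $Z$ and let $\bar U$ be its complement. It is enough to find $u\in\bar R$ with zero set $\bar Z$. Indeed, all conjugates of $u$ then have this zero set, so the norm of $u$ cuts out $Z$. The ring $\bar R$ is local. It is absolutely integrally closed, so $\mathcal O(\bar Z)$ and the local rings of $\bar U$ are perfect and strictly henselian. Theorem 2 applies to them.

The lost lattice point $P$ is a break point of $\mu$. Let $P_-=(a,b)$ and $P_+$ be the lattice points on $\mu$ just before and just after $P$. Both lie on $\nu$, and $\nu=\mu$ on $[0,a]$. Let $P'$ be the lattice point on $\nu$ just after $P_-$. Write
$$P-P_-=(h,e),\qquad P'-P_-=(h',e'),$$
and let $\lambda$ be the slope of $\mu$ just after $P$. The slope $e'/h'$ is at most that of the segment $P_-P_+$, so $e/h<e'/h'<\lambda$. A point of the triangle $P_-PP'$ off the side $P_-P'$ lies on or above $\mu$ and strictly below $\nu$. So the triangle has no lattice points other than its vertices, and Pick's formula gives
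\begin{equation}\label{uni}
he'-h'e=1.
\end{equation}

Let $M=B(\bar R)^r$ and $M'=\wedge^{a+1}M$, and put $\rho=\tau^{h'}$ and $q=p^{nh'}$. Define $\rho$-linear operators
$$\Psi=p^{-e'}F^{h'}\ \text{ on }M,\qquad\Psi=p^{-e'}(p^{-b}\wedge^{a+1}F)^{h'}\ \text{ on }M'.$$
By \eqref{uni}, the least slope of $\Psi$ on $M'$ is $-1/h$ on $\bar U$ and $0$ on $\bar Z$.

\noindent\textbf{Step 2. Removing the first $a$ slopes.}

\textbf{Claim:} {\it There are a linear map $\pi:M'\to M$ commuting with $\Psi$ and a vector $\omega\in M'$ with the following properties.

(i) Over $K$, the image $E'$ of $\pi$ has the $\Psi$-slope $-1/h$ with multiplicity $h$, and its other slopes are positive.

(ii) $\Psi\omega-\omega$ vanishes on $\bar Z$, and $\pi\omega$ is non-zero at the closed point.}

Let $\Phi=p^{-b}\wedge^aF$. Since $P_-$ is a break point of $\nu$, at the closed point there is a non-zero decomposable $\Phi$-fixed vector $\bar y$. Lift it to a decomposable $\tilde y\in\wedge^aM$. Choose a rank one valuation of $K$ dominating $\bar R$, and let $\hat V\subset\hat K$ be the completed valuation ring and field. The digits of $\Phi\tilde y-\tilde y$ lie in the maximal ideal. So by Lemma 1(a), $\Phi^m\tilde y$ converges digit by digit to a vector $y$ over $B(\hat V)$. This vector is $\Phi$-fixed, reduces to $\bar y$, and satisfies the Pl\"ucker relations.

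Thus $y$ spans the determinant of a subisocrystal over $\hat K$ of rank $a$ whose slopes add up to $b$. These must be the first $a$ slopes of $\mu$. The subisocrystal is defined over $K$; let $E'$ be a complement to it there. Choose a non-zero linear form $\theta$ on $\wedge^aM_K$ which factors through $\wedge^a(M_K/E')$ and satisfies $\theta\Phi=\tau\theta$. By Lemma 1(b) it is defined over $B(\bar R)$. The scalar $\theta(y)$ is non-zero and $\tau$-invariant, so it lies in $B(\F_{p^n})^\times$. Hence $\theta(\bar y)\ne0$. (For $a=0$ one takes $y=\theta=1$.)

Let $\pi$ be contraction with $\theta$. It commutes with $\Psi$ and has image $E'$ over $K$. The $F$-slopes of $E'$ are $e/h$, with multiplicity $h$, and numbers $\ge\lambda$. This gives (i). At the closed point choose a non-zero $\Psi$-fixed vector $\bar z$ of $M$. Then $\bar z\wedge\bar y$ is $\Psi$-fixed and $\pi(\bar z\wedge\bar y)\ne0$. By Theorem 2 it extends to a $\Psi$-fixed vector over $\bar Z$. Any lift $\omega\in M'$ of this vector satisfies (ii), and the claim is proved.

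Let $E''\subset E'$ be the part of positive slopes. Choose a non-zero linear form $\xi$ on $E'/E''$ with $\xi\Psi^h=p^{-1}\rho^h\xi$, and put
$$\Xi_j=\rho^{-j}\circ\xi\circ\Psi^j\circ\pi\qquad(0\le j<h).$$
The isocrystal $E'/E''$ has rank $h$ and slope $-1/h$, so it is simple. Therefore the $\Xi_j$ are linearly independent, with common kernel $\pi^{-1}(E'')$. By Lemma 1 applied to $p\Psi^h$, they are defined over $B(\bar R)$ and vanish on $\bar Z$. They remain independent at each point of $\bar U$, because over its local ring they have constant coefficients in a basis given by Theorem 2. Put
$$\omega_k=\Psi^k\omega,\qquad f_k=\Xi_0(\omega_k)\in B(\bar R).$$
Then $f_k$ vanishes on $\bar Z$, and
\begin{equation}\label{rec}
\Xi_j(\omega_k)=\rho^{-j}(f_{k+j}),\qquad f_{k+h}=p^{-1}\rho^h(f_k).
\end{equation}

\noindent\textbf{Step 3. Uniform convergence.}

Let $\mathfrak a\subset R$ be the ideal of $Z$. Let $\mathcal V$ be the set of valuations $v:\bar R\to[0,\infty]$ with $\min v(\mathfrak a)=1$. Every point of $\bar U$ is the support of some $v\in\mathcal V$, because a Noetherian local domain which is not a field is dominated by a discrete valuation ring of its fraction field. For $v\in\mathcal V$ and $t>0$ put
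$$w_t\Big(\sum[x_i]p^i\Big)=\min_i\big(i+t\,v(x_i)\big).$$
This is a valuation on $B(\bar R)$ [FF18, Section 1.4]. We extend it to vectors and matrices by taking minima. It is non-decreasing and concave in $t$, it is at least $\ord$, and $w_t(\rho x)=w_{qt}(x)$. \emph{All bounds and limits below are uniform in $v\in\mathcal V$.} A vector $x$ has the following properties.
\begin{itemize}
\item[(W1)] If $x$ vanishes on $\bar Z$, then $w_t(x)\to\infty$ as $t\to\infty$. Indeed, each digit has a power in $\mathfrak a\bar R$.
\item[(W2)] If $x$ vanishes nowhere on $\bar U$, then $w_1(x)$ is bounded above. Indeed, finitely many digits generate an ideal containing a power of $\mathfrak a$.
\item[(W3)] $w_t(x)$ is at most the order of $x$ at the closed point.
\end{itemize}

Let $G$ be the matrix of $\Psi$ on $M'$. On $\bar Z$ the slopes are non-negative, so by Theorem 2 a change of basis there makes this matrix integral. Lifting, we get matrices $H,H'$ over $B(\bar R)$ and $D$ over $W(\bar R)$ such that $HG-D\rho(H)$ and $H'H-1$ vanish on $\bar Z$. By (W1), for all large $t$ the difference $w_t(Hx)-w_t(x)$ is bounded independently of $x$ and $t$. The identity
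$$H\Psi x=D\rho(Hx)+\big(HG-D\rho(H)\big)\rho(x)$$
then gives $w_t(H\Psi x)\ge w_{qt}(Hx)$ for $t\ge t_0$. We iterate this inequality. For $t<t_0$ we first use $w_t(\Psi x)\ge\ord G+w_{qt}(x)$ a bounded number of times. So for each $t>0$ there is a constant $C(t)$ with
$$w_t(\Psi^kx)\ge w_{q^kt}(x)-C(t)\qquad(x\in M',\ k\ge0).$$
Take $x=\omega$ and $x=\Psi\omega-\omega$. We find that
\begin{equation}\label{conv}
w_1(\omega_k)\text{ is bounded below},\qquad\lim_{k\to\infty}w_t(f_{k+1}-f_k)=\infty\ \text{ for each }t>0.
\end{equation}

\noindent\textbf{Step 4. The $f_k$ do not tend to zero.}

Let $\delta$ be a maximal minor of the matrix with rows $\Xi_0,\dots,\Xi_{h-1}$. Cramer's rule gives $x_0,\dots,x_{h-1}\in M'$ with $\Xi_j(x_j)=\delta$ and $\Xi_i(x_j)=0$ for $i\ne j$. The map $T(x)=\delta x-\sum_j\Xi_j(x)x_j$ has image in $\pi^{-1}(E'')$. So the matrix $A_m$ of $\Psi^m\pi T$ tends to $0$ $p$-adically. We have
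\begin{equation}\label{key}
\rho^m(\delta)\,\pi(\omega_{k+m})=A_m\,\rho^m(\omega_k)+\sum_j\rho^m\big(\Xi_j(\omega_k)\big)\,\Psi^m\pi(x_j).
\end{equation}

Apply $w_t$ with $t=q^{-m}$. By (W2), for each $v$ we can choose $\delta$ among the finitely many minors so that $w_1(\delta)$ is bounded. At the closed point $\pi(\omega_{k+m})=\pi(\omega)\ne0$. By (W3), the left side of \eqref{key} therefore has $w_t\le c_1$, with $c_1$ independent of $v$, $k$ and $m$.

The first term on the right has $w_t\ge\ord A_m+w_1(\omega_k)$. By \eqref{conv} we can fix $m$ so that this exceeds $c_1$ for all $v$, $k$ and $\delta$. Then the sum in \eqref{key} has $w_t\le c_1$. Hence $\min_jw_1(\Xi_j(\omega_k))\le c$ for some integer $c\ge3$ independent of $v$ and $k$. Put $Q=q^h$. By \eqref{rec}, \eqref{conv} and monotonicity in $t$,
\begin{equation}\label{nonzero}
w_{1/Q}(f_k)\le c\qquad\text{for all large }k.
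\end{equation}

\noindent\textbf{Step 5. The equation.}

Put $t_1=Q^{-c-3}$. Fix $k$ so large that, for all $v\in\mathcal V$, both \eqref{nonzero} and $w_{t_1}(f_{k+h}-f_k)>c$ hold. Let $u\in\bar R$ be the digit of index $0$ of $f_k$. It vanishes on $\bar Z$. It remains to show that $v(u)<\infty$ for each $v\in\mathcal V$.

Write $\psi(t)=w_t(f_k)$. By \eqref{rec},
\begin{equation}\label{per}
\psi(Qt)=\psi(t)+1\qquad\text{whenever }t\ge t_1\text{ and }\psi(t)\le c.
\end{equation}
Together with \eqref{nonzero} this gives $\psi(Q^2t_1)\le0$. Locally $\psi$ is the minimum of finitely many affine functions. Choose $t_*\in(Qt_1,Q^2t_1)$ near which $\psi(t)=i+\alpha t$. Here $i\in\Z$ and $\alpha\ge0$, so $i\le0$. By concavity,
$$1=\psi(t_*)-\psi(t_*/Q)\ge\alpha t_*(1-1/Q),$$
so $\alpha t_*\le2$.

For $0\le j\le-i$ we have $\psi(t)=i+j+\alpha Q^{-j}t$ near $Q^jt_*$. This follows by induction from \eqref{per}, since the value at $Q^jt_*$ is at most $2<c$. For $j=-i$ we get an interval on which $\psi$ is affine with constant term $0$. By the definition of $w_t$, this can only come from the digit of index $0$. Hence $v(u)<\infty$, and (a) is proved.

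\noindent\textbf{Step 6. Two lattice points.}

We use a version of the counterexample in [NVW10, Section 7]. Let $E$ be a supersingular elliptic curve over $k=\overline\F_p$. In display coordinates [Oo00, Section 1], the universal deformation of $E[p^\infty]^2$ has the generic $2\times2$ matrix $(t_{ij})$ as its Hasse--Witt matrix. Restrict it to the normal, strictly henselian scheme
$$S=\Spec k[[t_{ij}]]/(t_{11}t_{22}-t_{12}t_{21}),$$
with closed point $s$. After the substitution $t_{ij}=x_iy_j$, the $p$-rank is $1$ where $\gamma=x_1^py_1+x_2^py_2$ is non-zero, and it is $0$ elsewhere. So the only lattice points that can be lost are $(1,0)$ and $(3,1)$, and $\ell(\nu_\eta,\nu_s)\le2$.

Suppose that $S_{(1,0)}$ is the non-vanishing locus of a function $f$. As $\gamma$ is irreducible, $f$ becomes a unit times $\gamma^m$ in $k[[x_1,x_2,y_1,y_2]]$, with $m\ge1$. Its initial form then has bidegree $(pm,m)$. But every monomial of $f$ has the same degree in $x$ as in $y$. This contradiction proves (b). $\blacksquare$

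\noindent First application of Theorem 5:

\textbf{Corollary 1} {\it Over any $\F_p$-scheme, each $S_P$ is pure. More generally, for a non-empty convex set $I$ the following are equivalent.

(i) $S_I$ is pure in $S$ for every $S$ and every $F^n$-crystal.

(ii) Each connected component of the poset $I$ has a largest element, and the break points of this element are break points of every polygon in the component.}

\textbf{Proof of Corollary 1:} By Theorem 5 and \eqref{model}, (i) says that $X_I$ is affine. For $P\in\Lambda$ the locus $X_P$ is closed in $\{y_P\ne0\}$, which gives the first assertion. If (ii) holds, then $X_I$ is a disjoint union indexed by the components of $I$. Each piece is closed in $\{\prod y_P\ne0\}$, where $P$ runs over the inner break points of the largest element. So $X_I$ is affine.

Conversely, let $X_I$ be affine. Let $\mathcal A$ be the family of subsets of $\Lambda$ whose polygon lies in $I$; it is convex under inclusion. If $A$, $A\setminus\{P\}$ and $A\setminus\{P'\}$ lie in $\mathcal A$, then so does $A\setminus\{P,P'\}$, since otherwise a punctured plane would be closed in $X_I$. By the diamond lemma, each member of $\mathcal A$ contains a unique minimal member, and nested members contain the same one.

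For $\mu\in I$, both its set of inner break points and the set of points of $\Lambda$ on or above it belong to $\mathcal A$. The latter sets are nested for comparable polygons. So on each component there is a single minimal set, and it consists of break points of every polygon in the component. The polygon of this set is the required largest element. $\blacksquare$

\noindent Second application of Theorem 5:

\textbf{Corollary 2} {\it If $S$ is locally Noetherian, every irreducible component of $\overline{S_I}\setminus S_I$ has codimension at most $c(I)+1$ in $\overline{S_I}$.}

\textbf{Proof of Corollary 2:} Let $m$ be the dimension of the local ring of $\overline{S_I}$ at the generic point of such a component. Its punctured spectrum has $\cd\le c(I)$ by Theorem 5, and $\cd\ge m-1$ by Grothendieck's non-vanishing theorem. $\blacksquare$

\noindent Third application of Theorem 5:

We can now drop the requirement that the polygon break at the given point.

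\textbf{Corollary 3} {\it Let $P=(a,b)$ be any point with $0<a<r$. The locus where the Newton polygon passes through $P$ is $(r-2)$-pure in $S$. This is optimal when $a=1$ and $b$ is an integer with $0\le b<d/r$.}

\textbf{Proof of Corollary 3:} By Theorem 5 and \eqref{model} it suffices to treat $X$. The locus is a finite union of closed pieces, on each of which the polygon lies on or above a fixed line through $P$. There, passing through $P$ is an open condition on the at most $r-1$ coordinates indexed by points of that line. An open subset of $\A^{r-1}$ has $\cd\le r-2$ by Lichtenbaum's theorem. In the last case of the statement, the locus is the product of $\A^{r-1}\setminus\{0\}$ and an affine space. $\blacksquare$

Remark: Two questions are left open. First, for small $n$ the connection restricts the slopes of an $F^n$-crystal on a smooth variety [DK17], and we do not claim that $c(I)$ is attained on a Noetherian base when $n\le d$. Second, one may ask whether, in the setting of Theorem 6, the stratum through $s$ is always cut out \'etale locally by $\ell(\nu_\eta,\nu_s)$ equations. Theorem 6 proves this for $\ell=1$. For larger $\ell$ we prove only its cohomological consequence, in Step 3 of the proof of Theorem 5.

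\bigskip
\noindent\textbf{\Large References}

\noindent[AGZ03] J. \`Alvarez Montaner, R. Garc\'ia L\'opez and S. Zarzuela Armengou: {\it Local cohomology, arrangements of subspaces and monomial ideals}, Adv. Math. 174 (2003), 35--56.

\noindent[DK17] V. Drinfeld and K. S. Kedlaya: {\it Slopes of indecomposable $F$-isocrystals}, Pure Appl. Math. Q. 13 (2017), 131--192.

\noindent[FF18] L. Fargues and J.-M. Fontaine: {\it Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406, 2018.

\noindent[FS21] L. Fargues and P. Scholze: {\it Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\noindent[Ha77] R. Hartshorne: {\it Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.

\noindent[He16] V. Hernandez: {\it Invariants de Hasse $\mu$-ordinaires}, arXiv:1608.06176.

\noindent[JO00] A. J. de Jong and F. Oort: {\it Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. 13 (2000), 209--241.

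\noindent[Ka79] N. M. Katz: {\it Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979), 113--163.

\noindent[Ke10] K. S. Kedlaya: {\it $p$-adic differential equations}, Cambridge University Press, 2010.

\noindent[Li14] J. Li: {\it Purity results on $F$-crystals}, arXiv:1411.4699.

\noindent[LV19] J. Li and A. Vasiu: {\it Purity of crystalline strata}, Tunisian J. Math. 1 (2019), 519--538.

\noindent[NVW10] M.-H. Nicole, A. Vasiu and T. Wedhorn: {\it Purity of level $m$ stratifications}, Ann. Sci. \'Ecole Norm. Sup. 43 (2010), 925--955.

\noindent[Oo00] F. Oort: {\it Newton polygons and formal groups: conjectures by Manin and Grothendieck}, Ann. of Math. 152 (2000), 183--206.

\noindent[Va06] A. Vasiu: {\it Crystalline boundedness principle}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 245--300.

\noindent[Vi15] E. Viehmann: {\it On the geometry of the Newton stratification}, arXiv:1511.03156.

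\noindent[Ya10] Y. Yang: {\it An improvement of de Jong--Oort's purity theorem}, arXiv:1004.3090.

\end{document}
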